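\documentclass[reqno,11pt]{article}

\usepackage{a4wide}
\usepackage{mathrsfs}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bbm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\M}{\mathscr M}
\newcommand{\Mn}{\mathscr M''_{\sf n}}
\newcommand{\1}{\mathbbm 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{{\rm dist}}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{$L$-embedded modules and Lebesgue--Bochner spaces}
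\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Lebesgue--Bochner space $L^1(\mu;B)$ is an $L$-summand in its bidual whenever the Banach space $B$ is. No assumption is made on $\mu$ or on $B$. More generally, an $L^1$-normed module is $L$-embedded if and only if its pullback is.

The proof combines two further results: a countably generated module is $L$-embedded exactly when almost all of its fibres are, and being $L$-embedded is a separably determined property.
\end{abstract}

\tableofcontents

\section{Introduction}

A Banach space $B$ is \emph{$L$-embedded} if there is a linear projection $P$ of its bidual $B''$ onto $B$ such that
\[
\|u\|=\|Pu\|+\|u-Pu\|\qquad\text{for every }u\in B''.
\]
The model is $L^1(\mu)$, for which this is the Yosida--Hewitt decomposition. Other examples are reflexive spaces, preduals of von Neumann algebras, the Hardy space $H^1$ and the quotient $L^1/H^1_0$. The standard reference is \cite[Chapter IV]{HWW}. The property often makes up for the lack of weak compactness. It implies weak sequential completeness, Pe{\l}czy\'nski's property $(V^*)$ \cite{Pf93}, a fixed point theorem for isometric actions with bounded orbits \cite{BGM} and, for separable spaces, uniqueness as an isometric predual \cite{Pf07}.
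\medskip

The class of $L$-embedded spaces is stable under $\ell^1$-sums. The continuous analogue of this fact is the following question, which to our knowledge has stayed open since the theory was systematized in \cite{HWW}:
\begin{center}
\emph{if $B$ is $L$-embedded, is $L^1(\mu;B)$ also $L$-embedded?}
\end{center}
The closest earlier results that we know of are these.
\begin{itemize}
\item The answer is positive for special classes of spaces. For reflexive $B$ it follows from the vector-valued Yosida--Hewitt decomposition \cite{Levin}. If $B$ is the predual of a von Neumann algebra, then so is $L^1(\mu;B)$.
\item Two isomorphic consequences of the property pass from $B$ to $L^1(\mu;B)$: weak sequential completeness, by Talagrand \cite{Tal}, and property $(V^*)$, by Randrianantoanina \cite{Ran}.
\item Being complemented in the bidual does not pass from $B$ to $L^1(\mu;B)$, as $B=\ell^\infty$ shows (see \cite{DE} and Appendix \ref{app:meas}). It does under additional hypotheses such as the Radon--Nikod\'ym property, see \cite{Emm,Rao}.
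\end{itemize}
Our main result, Theorem \ref{thm:bochner}, is that \emph{the answer is positive for every Banach space $B$ and every measure $\mu$.}

The difficulty is that an element of $L^1(\mu;B)''$ is not a $B''$-valued function to which $P$ could be applied. It does induce a $B''$-valued measure, but this measure does not determine the projection we are looking for, even when $B=L^1$ (Example \ref{ex:naive}).

We start instead from an idea of Gigli, Lu\v{c}i\'c and Pasqualetto \cite{GLP}. They regard $L^p(\mu;B)$ as the pullback of a normed module over a point, and they describe the dual of a pullback fibre by fibre. In that description a section is seen only through its pairings with test vectors, and its values may be chosen with no further measurability requirement. We carry this one step up, to the bidual. There are three ingredients.
\begin{itemize}
\item[1)] Being $L$-embedded is equivalent to a single inequality, namely the subadditivity of $u\mapsto\|u\|-\dist(u,B)$ on $B''$ (Proposition \ref{prop:crit}). Unlike a projection, an inequality can be integrated.
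\item[2)] Take two elements of the bidual of a countably generated module and remove their singular parts. They can then be represented in the bidual of almost every fibre, so that the pointwise distances from all test sections are preserved. The representation depends on the pair, but it suffices to transfer the inequality. With a measurable selection for the converse, it shows that the module is $L$-embedded if and only if almost all its fibres are (Theorem \ref{thm:fibre}).
\item[3)] A Banach space is $L$-embedded if and only if it is exhausted, in a suitable sense, by separable $L$-embedded subspaces (Theorem \ref{thm:sep}). This needs a proof, since the property is not inherited by arbitrary subspaces.
\end{itemize}
Together these show that an arbitrary $L^1$-normed module is $L$-embedded if and only if its pullback is (Theorem \ref{thm:pb}). The statement on $L^1(\mu;B)$ is the case of a module over a point.
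\medskip

The appendices contain two consequences for an $L$-embedded space $B$ and a probability measure $\mu$:
\begin{itemize}
\item[A)] for $1<p<\infty$, the space $L^p(\mu;B)$ is $1$-complemented in its bidual;
\item[B)] $L^1(\mu;B)$ is an $L$-summand in the space of $\mu$-continuous $B$-valued measures of bounded variation.
\end{itemize}

Some of our tools have earlier relatives. Normed modules are taken from \cite{Gigli14} and are close to the randomly normed spaces of \cite{HLR}. Their representation by separable bundles is developed in \cite{DMLP}, and the fibrewise study of reflexivity in \cite{LPV}. Weakly$^*$ measurable representations have recently been applied to another isometric problem on Bochner spaces in \cite{KP}. Encoding an element of the bidual by its distances from the points of the space is the idea behind Maurey's types \cite{Maurey}. Lemma \ref{le:plr} is a pointwise form of the principle of local reflexivity \cite{LR}.

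\section{Distances in the bidual}

\subsection{Banach spaces}

Banach spaces are real; for complex ones see Remark \ref{re:complex}. We write $B'$ for the dual of $B$ and regard $B$ as a subspace of $B''$. The bidual of a closed subspace $C\subset B$ is identified with the weak$^*$ closure $C^{\perp\perp}$ of $C$ in $B''$. We put
\[
\rho_B(u):=\|u\|-\dist(u,B)\geq0\qquad\text{for }u\in B''.
\]

\begin{proposition}[A numerical criterion]\label{prop:crit}
A Banach space $B$ is $L$-embedded if and only if $\rho_B$ is subadditive. In this case
\begin{equation}\label{eq:split}
\|u-b\|=\|u-Pu\|+\|Pu-b\|\qquad\forall u\in B'',\ b\in B,
\end{equation}
so that $Pu$ is the unique point of $B$ nearest to $u$.
\end{proposition}
\begin{proof}
If $B$ is $L$-embedded, the definition applied to $u-b$ gives \eqref{eq:split}. Hence $\rho_B(u)=\|Pu\|$, which is subadditive.

Conversely, let $\rho_B$ be subadditive. Being absolutely homogeneous, it is a seminorm. For $u\in B''$ and $b,b'\in B$ we have
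\begin{equation}\label{eq:cauchy}
\|b-b'\|=\rho_B(b-b')\leq\rho_B(u-b)+\rho_B(u-b')=\|u-b\|+\|u-b'\|-2\,\dist(u,B).
\end{equation}
Thus a minimizing sequence for $\dist(u,B)$ is Cauchy, and its limit $p\in B$ satisfies $\rho_B(u-p)=0$. The kernel of $\rho_B$ is therefore a linear complement of $B$ in $B''$. Taking $b=0$ and $b'=p$ in \eqref{eq:cauchy} we get $\|p\|+\|u-p\|\leq\|u\|$. The opposite inequality is the triangle inequality.
\end{proof}

\begin{remark}\label{re:complex}{\rm
Being the nearest point map, $P$ commutes with the second adjoint of any surjective linear isometry of $B$. In particular, a complex space is $L$-embedded if and only if the underlying real space is. So our results on Banach spaces and on Lebesgue--Bochner spaces also hold for complex scalars.
\fr}\end{remark}

We shall use the following well-known refinement of Goldstine's theorem.

\begin{lemma}\label{le:gold}
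Let $T\colon B\to W$ be a bounded operator between Banach spaces, $w\in W$ and $u\in B''$. Then there is a net $(b_\alpha)\subset B$ converging weakly$^*$ to $u$ with $\limsup_\alpha\|Tb_\alpha-w\|\leq\|T''u-w\|$.
\end{lemma}
\begin{proof}
Let $U$ be a convex weakly$^*$ open neighbourhood of $u$ and put $r:=\dist(w,T(B\cap U))$. It is enough to show that $r\leq\|T''u-w\|$. If $r>0$, the Hahn--Banach theorem gives $\xi\in W'$ of norm one with $\langle\xi,Tb-w\rangle\geq r$ for all $b\in B\cap U$. Since $u$ is in the weak$^*$ closure of $B\cap U$, we obtain $\langle T''u-w,\xi\rangle\geq r$.
\end{proof}

To lighten the formulas we adopt a convention: \emph{whenever two vectors carry the subscripts $1$ and $2$, the subscript $3$ denotes their sum}, and $i$ ranges over $\{1,2,3\}$. For instance, the criterion above reads $\rho_B(u_3)\leq\rho_B(u_1)+\rho_B(u_2)$.

\subsection{Normed modules}

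Let $(\X,\Sigma,\mu)$ be a probability space. An \emph{$L^1(\mu)$-normed module} \cite{Gigli14} is a Banach space $\M$ which is a module over $L^\infty(\mu)$ and has a \emph{pointwise norm} $|\cdot|\colon\M\to L^1(\mu)$ with
\[
|v+w|\leq|v|+|w|,\qquad|hv|=|h|\,|v|,\qquad\|v\|=\int|v|\,\d\mu
\]
for all $v,w\in\M$ and $h\in L^\infty(\mu)$. Banach spaces are precisely the modules over a one-point space. Given a $\Q$-linear subspace $D\subset\M$, we call \emph{$D$-simple} the elements $\sum_j\1_{A_j}v_j$, where $(A_j)$ is a finite measurable partition of $\X$ and $v_j\in D$. We say that $D$ \emph{generates} $\M$ if these are dense.

For $g\in\M'$ and $v\in\M$, let $g(v)\in L^1(\mu)$ be the density of the measure $A\mapsto\langle g,\1_Av\rangle$. Then $|g(v)|\leq\|g\|\,|v|$. By duality $L^\infty(\mu)$ acts on $\M'$ and on $\M''$. Each $A\in\Sigma$ splits $\M$ as an $\ell^1$-sum, hence
\[
\|\Phi\|=\|\1_A\Phi\|+\|\1_{\X\setminus A}\Phi\|\qquad\forall\Phi\in\M''.
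\]
It follows that $A\mapsto\|\1_A\Phi\|$ is finitely additive. We call $\Phi$ \emph{normal} if $\|\1_A\Phi\|\to0$ as $\mu(A)\to0$. The normal elements form a submodule $\Mn\supset\M$ of $\M''$.

For $\Phi\in\Mn$ and $g\in\M'$, the set functions $A\mapsto\|\1_A\Phi\|$ and $A\mapsto\langle\Phi,\1_Ag\rangle$ are absolutely continuous measures. We denote their densities by $|\Phi|$ and $\Phi(g)$. On $\M$ these agree with the pointwise norm and with $g(v)$. For $h\in L^\infty(\mu)$ we have
\[
|\Phi(g)|\leq\|g\|\,|\Phi|,\qquad|h\Phi|=|h|\,|\Phi|,\qquad\langle\Phi,hg\rangle=\int h\,\Phi(g)\,\d\mu,
\]
as one checks first for simple $h$ and then by uniform approximation.

The next lemma is the Yosida--Hewitt decomposition in this setting (cf.\ \cite{Levin}). It allows us to forget about elements that are not normal.

\begin{lemma}\label{le:normal}
There is a linear projection $\Phi\mapsto\Phi_{\sf n}$ of $\M''$ onto $\Mn$ with $\|\Phi\|=\|\Phi_{\sf n}\|+\|\Phi-\Phi_{\sf n}\|$. Consequently, $\M$ is $L$-embedded if and only if $\rho_\M$ is subadditive on $\Mn$.
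\end{lemma}
\begin{proof}
Call $\Psi\in\M''$ singular if there are sets $A$ of arbitrarily small measure with $\1_A\Psi=\Psi$. Singular elements form a vector space. If $\Phi$ is normal and $\Psi$ is singular, then for such sets $\|\Phi+\Psi\|=\|\1_A\Phi+\Psi\|+\|\1_{\X\setminus A}\Phi\|$. Letting $\mu(A)\to0$ we get $\|\Phi+\Psi\|=\|\Phi\|+\|\Psi\|$.

It remains to decompose an arbitrary $\Phi\in\M''$. Put
\[
s:=\lim_{\eps\downarrow0}\sup_{\mu(A)\leq\eps}\|\1_A\Phi\|.
\]
Choose sets $A'_k$ with $\mu(A'_k)\leq2^{-k}$ and $\|\1_{A'_k}\Phi\|\geq s-\frac1k$, and let $A_k:=\bigcup_{j\geq k}A'_j$. These sets decrease, $\mu(A_k)\to0$ and $\|\1_{A_k}\Phi\|\to s$. By additivity the sequence $(\1_{A_k}\Phi)$ is Cauchy. Its limit $\Psi$ satisfies $\1_{A_k}\Psi=\Psi$ for all $k$, so it is singular. For $A\in\Sigma$ we have
\[
\|\1_A(\Phi-\Psi)\|=\lim_k\|\1_{A\setminus A_k}\Phi\|=\lim_k\|\1_{A\cup A_k}\Phi\|-s.
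\]
By the definition of $s$, the right-hand side tends to $0$ as $\mu(A)\to0$. Thus $\Phi-\Psi$ is normal.

Finally, $\|\Phi-v\|=\|\Phi_{\sf n}-v\|+\|\Phi-\Phi_{\sf n}\|$ for every $v\in\M$. Hence $\rho_\M(\Phi)=\rho_\M(\Phi_{\sf n})$, and Proposition \ref{prop:crit} gives the last claim.
\end{proof}

Normal elements can be approximated from $\M$ with control on the pointwise distances, and not only on their integrals.

\begin{lemma}[Pointwise local reflexivity]\label{le:plr}
Let $\Phi_1,\Phi_2\in\Mn$, let $F\subset\M$ and $G\subset\M'$ be finite sets and let $\eps>0$. Then there are $f_1,f_2\in\M$ such that, for all $i$, all $v\in F$ and all $g\in G$,
\[
\int\big(|f_i-v|-|\Phi_i-v|\big)^+\d\mu<\eps,\qquad\int|g(f_i)-\Phi_i(g)|\,\d\mu<\eps.
\]
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the set of finite families $(\alpha_{i,v},\beta_{i,g})$ of functions in $L^1(\mu)$ such that
\[
\alpha_{i,v}\geq|f_i-v|,\qquad\beta_{i,g}=g(f_i)
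\]
for some $f_1,f_2\in\M$. This is a non-empty convex set. It is enough to show that the family $(|\Phi_i-v|,\Phi_i(g))$ belongs to its closure.

If not, the Hahn--Banach theorem gives $h_{i,v},k_{i,g}\in L^\infty(\mu)$ and $\eta>0$ such that
\[
\sum_{i,v}\int h_{i,v}\big(\alpha_{i,v}-|\Phi_i-v|\big)\,\d\mu+\sum_{i,g}\int k_{i,g}\big(\beta_{i,g}-\Phi_i(g)\big)\,\d\mu\geq\eta\qquad\text{on }\mathcal C.
\]
Since the $\alpha_{i,v}$ can be increased at will, we have $h_{i,v}\geq0$. Therefore, for all $f_1,f_2\in\M$,
\begin{equation}\label{eq:sepn}
\sum_{i,v}\|h_{i,v}(f_i-v)\|+\sum_{i,g}\langle f_i-\Phi_i,k_{i,g}g\rangle\geq\eta+\sum_{i,v}\|h_{i,v}(\Phi_i-v)\|.
\end{equation}
We apply Lemma \ref{le:gold} to $u:=(\Phi_1,\Phi_2)\in(\M\oplus\M)''$. As $W$ we take the $\ell^1$-sum of copies of $\M$ indexed by the pairs $(i,v)$, with $T(f_1,f_2):=(h_{i,v}f_i)_{i,v}$ and $w:=(h_{i,v}v)_{i,v}$. Along the resulting net the second sum in \eqref{eq:sepn} tends to $0$, and the upper limit of the first is at most $\sum_{i,v}\|h_{i,v}(\Phi_i-v)\|$. This contradicts \eqref{eq:sepn}.
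\end{proof}

\section{The theory for countably generated modules}\label{se:count}

Throughout this section:
\begin{itemize}
\item[-] $(\X,\Sigma,\mu)$ is a probability space, which we assume complete (this does not affect the modules over it);
\item[-] $\M$ is an $L^1(\mu)$-normed module;
\item[-] $D\subset\M$ is a countable $\Q$-linear subspace that generates $\M$.
\end{itemize}

\subsection{The module and its dual as spaces of sections}

We recall the fibrewise description of \cite[Sections 2 and 3.2]{GLP} and \cite{DMLP}. It takes a simple form here because there are only countably many test sections.

Fix a measurable representative of $|v|$ for each $v\in D$. For $x$ outside a null set, $v\mapsto|v|(x)$ is a seminorm on the $\Q$-vector space $D$. On that null set we redefine all the representatives to be $0$. The \emph{fibre} $\M_x$ is the Banach space obtained from $D$ by quotienting out the kernel of this seminorm and completing. A $D$-simple element $f$ has a value $f(x)\in D$ at each point, and the seminorm of this value is $|f|(x)$ for $\mu$-a.e.\ $x$.

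The unit ball of $\M_x'$ is the set of $\Q$-linear maps $\xi\colon D\to\R$ with $|\xi(v)|\leq|v|(x)$ for all $v\in D$. The unit ball of $\M'$ consists of the weakly measurable sections of these balls, in the following sense.
\begin{itemize}
\item[i)] If $g\in\M'$ and $\|g\|\leq1$, then $v\mapsto g(v)(x)$ is in the unit ball of $\M_x'$ for $\mu$-a.e.\ $x$.
\item[ii)] Let $\xi(x)$ be in the unit ball of $\M'_x$ for every $x$, with $x\mapsto\xi(x)(v)$ measurable for each $v\in D$. Then there is $g\in\M'$ with $\|g\|\leq1$ and $g(v)=\xi(\cdot)(v)$ for all $v\in D$.
\end{itemize}
Claim i) holds because only countably many a.e.\ relations are involved. For ii), extend by continuity the functional $f\mapsto\int\xi(x)(f(x))\,\d\mu(x)$ defined on $D$-simple elements.

\subsection{The bidual}

Let $\Phi\in\Mn$. For a $D$-simple element $f=\sum_j\1_{A_j}v_j$ we have $|\Phi-f|=\sum_j\1_{A_j}|\Phi-v_j|$. Hence $|\Phi-f|\geq\inf_{v\in D}|\Phi-v|$, and the minimum of any finite number of the functions $|\Phi-v|$ is of the form $|\Phi-f|$. By density and monotone convergence, $\dist(\Phi,\M)=\int\inf_{v\in D}|\Phi-v|\,\d\mu$. Thus
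\begin{equation}\label{eq:rhoint}
\rho_\M(\Phi)=\int\Big(|\Phi|-\inf_{v\in D}|\Phi-v|\Big)\,\d\mu\qquad\forall\Phi\in\Mn.
\end{equation}
We want to recognize the integrand as a value of $\rho_{\M_x}$. To do so we encode pairs of elements of a bidual by countably many data.

\begin{definition}[Scheme]\label{def:scheme}
Let $B$ be the Banach space associated with a seminorm $\|\cdot\|$ on a countable $\Q$-vector space $D$. A \emph{scheme} in $B$ consists of two sequences $(a_1^k)_k,(a_2^k)_k\subset D$ and a sequence $(\xi_j)_j$ in the unit ball of $B'$ such that, for each $i$:
\begin{itemize}
\item[a)] the limit $\lambda_{ij}:=\lim_k\xi_j(a_i^k)$ exists in $\R$ for every $j$;
\item[b)] for every $v\in D$, the quantity $\tau_i(v):=\sup_j\big(\lambda_{ij}-\xi_j(v)\big)$ is finite and
\[
\limsup_k\|a_i^k-v\|\leq\tau_i(v).
\]
\end{itemize}
The \emph{defect} of the scheme is $r_3-r_1-r_2$, where $r_i:=\tau_i(0)-\inf_{v\in D}\tau_i(v)$.
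\end{definition}

Here $a_3^k=a_1^k+a_2^k$ by our convention, whereas $\tau_3$ and $r_3$ are given by the formulas above. The next result is the description of the bidual that we need.

\begin{proposition}\label{prop:real}
Let $\Phi_1,\Phi_2\in\Mn$. Then for $\mu$-a.e.\ $x$ there is a scheme in $\M_x$ with
\[
\tau_i(v)=|\Phi_i-v|(x)\qquad\text{for all }i\text{ and all }v\in D.
\]
\end{proposition}
\begin{proof}
Fix $i$ and $v\in D$, and take a sequence of elements $g$ of the unit ball of $\M'$ along which $\langle\Phi_i-v,g\rangle$ tends to $\|\Phi_i-v\|$. The functions $\Phi_i(g)-g(v)$ are bounded above by $|\Phi_i-v|$, so they converge to it in $L^1(\mu)$. Collecting these countably many sequences into a single one $(g_j)$, we obtain
\begin{equation}\label{eq:norming}
|\Phi_i-v|=\sup_j\big(\Phi_i(g_j)-g_j(v)\big)\quad\mu\text{-a.e.}\qquad\text{for all }i\text{ and all }v\in D.
\end{equation}
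Enumerate $D$. Apply Lemma \ref{le:plr} to its first $k$ elements, to $g_1,\ldots,g_k$ and to $\eps=2^{-k}$. This gives $f_1^k,f_2^k\in\M$, which by density we may take $D$-simple. The errors are summable in $L^1(\mu)$. Hence $\mu$-a.e.\ we have, for all $i$, $j$ and $v\in D$,
\begin{equation}\label{eq:ae}
\lim_kg_j(f_i^k)=\Phi_i(g_j),\qquad\limsup_k|f_i^k-v|\leq|\Phi_i-v|.
\end{equation}
Put $a_i^k:=f_i^k(x)$ and $\xi_j(v):=g_j(v)(x)$. By \eqref{eq:norming} and \eqref{eq:ae}, for $\mu$-a.e.\ $x$ these form a scheme in $\M_x$ with the required functions $\tau_i$.
\end{proof}

\begin{corollary}\label{cor:scheme}
A space $B$ as in Definition \ref{def:scheme} is $L$-embedded if and only if every scheme in $B$ has non-positive defect.
\end{corollary}
\begin{proof}
Consider a scheme. By b) with $v=0$, the sequences $(a_i^k)_k$ are bounded. Let $u_i\in B''$ be their weak$^*$ limits along a fixed free ultrafilter, so that $u_3=u_1+u_2$. Lower semicontinuity of the norm gives $\|u_i-v\|\leq\tau_i(v)$. The opposite inequality holds because $\langle u_i,\xi_j\rangle=\lambda_{ij}$. Thus $r_i=\rho_B(u_i)$, and the defect is $\rho_B(u_3)-\rho_B(u_1)-\rho_B(u_2)$.

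Conversely, apply Proposition \ref{prop:real} to $B$, seen as a module over a point. It shows that for every $u_1,u_2\in B''$ there is a scheme with $r_i=\rho_B(u_i)$. The claim now follows from Proposition \ref{prop:crit}.
\end{proof}

\subsection{The fibrewise characterization}

We shall use the measurable projection and selection theorems \cite[Theorems III.22 and III.23]{CV} in the following form. Let $(\X,\Sigma,\mu)$ be a complete probability space, $S$ a Polish space and $\Gamma\in\Sigma\otimes\mathscr B(S)$. Then the projection of $\Gamma$ on $\X$ belongs to $\Sigma$, and on this projection there is a measurable $S$-valued map whose graph is contained in $\Gamma$.

\begin{theorem}\label{thm:fibre}
Under the assumptions of Section \ref{se:count}, the module $\M$ is $L$-embedded if and only if $\M_x$ is $L$-embedded for $\mu$-a.e.\ $x\in\X$.
\end{theorem}
\begin{proof}
Suppose that almost all fibres are $L$-embedded and let $\Phi_1,\Phi_2\in\Mn$. The schemes given by Proposition \ref{prop:real} have non-positive defect, by Corollary \ref{cor:scheme}. This says that the functions $R_i:=|\Phi_i|-\inf_{v\in D}|\Phi_i-v|$ satisfy $R_3\leq R_1+R_2$ $\mu$-a.e. Integrating and using \eqref{eq:rhoint}, we get $\rho_\M(\Phi_3)\leq\rho_\M(\Phi_1)+\rho_\M(\Phi_2)$. By Lemma \ref{le:normal}, $\M$ is $L$-embedded.

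For the converse, give $D$ the discrete topology and consider the Polish space
\[
S:=D^\N\times D^\N\times(\R^D)^\N.
\]
Let $\Gamma$ be the set of pairs $(x,s)$ such that $s=((a_1^k),(a_2^k),(\xi_j))$ is a scheme in $\M_x$ with positive defect. The functions $|v|(x)$, $|a_i^k-v|(x)$, $\xi_j(v)$ and $\xi_j(a_i^k)$ are jointly measurable in $(x,s)$, because $D$ is countable. The set $\Gamma$ is defined from them by countably many limits, suprema, infima and comparisons. Hence $\Gamma\in\Sigma\otimes\mathscr B(S)$. By Corollary \ref{cor:scheme}, its projection is the set of points whose fibre is not $L$-embedded.

Assume that this set has positive measure, and select on it measurably a scheme $s(x)$ with positive defect. We denote the associated quantities by $a_i^k(x)$, $\xi_j(x)$, $\lambda_{ij}(x)$, $\tau_i(x,v)$ and $r_i(x)$. By b), there are a subset $A$ of positive measure and a constant $c$ such that the seminorm of $a_i^k(x)$ at $x$ is at most $c$ for all $x\in A$ and all $i,k$. Define
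\[
f_i^k:=\sum_{v\in D}\1_{\{x\in A\,:\,a_i^k(x)=v\}}\,v\in\M.
\]
The series converges absolutely and $|f_i^k|\leq c\1_A$. By the description of the dual, there are $g_j$ in the unit ball of $\M'$ with $g_j(v)=\1_A\,\xi_j(\cdot)(v)$ for all $v\in D$.

Let $\Phi_i\in\M''$ be the weak$^*$ limit of $(f_i^k)_k$ along a fixed free ultrafilter. Then $\Phi_3=\Phi_1+\Phi_2$ and $\|\1_E\Phi_i\|\leq c\,\mu(A\cap E)$ for every $E\in\Sigma$. So the $\Phi_i$ are normal and vanish outside $A$. For measurable $E\subset A$ and $v\in D$, lower semicontinuity and the reverse Fatou lemma give
\[
\int_E|\Phi_i-v|\,\d\mu=\|\1_E(\Phi_i-v)\|\leq\limsup_k\int_E|f_i^k-v|\,\d\mu\leq\int_E\tau_i(x,v)\,\d\mu(x).
\]
On the other hand, dominated convergence gives $\langle\Phi_i,\1_Eg_j\rangle=\int_E\lambda_{ij}\,\d\mu$. Thus $\Phi_i(g_j)=\lambda_{ij}$ a.e.\ on $A$, and so $|\Phi_i-v|\geq\tau_i(\cdot,v)$ a.e.\ on $A$.

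We have shown that $|\Phi_i-v|=\tau_i(\cdot,v)$ a.e.\ on $A$. Outside $A$ the integrand in \eqref{eq:rhoint} vanishes. Therefore
\[
\rho_\M(\Phi_3)-\rho_\M(\Phi_1)-\rho_\M(\Phi_2)=\int_A(r_3-r_1-r_2)\,\d\mu>0,
\]
and $\M$ is not $L$-embedded.
\end{proof}

If $B$ is separable, the constant functions with values in a countable dense $\Q$-subspace generate $L^1(\mu;B)$, and all fibres are equal to $B$. So Theorem \ref{thm:fibre} already answers our question for separable $B$.

\section{The non-separable case}

\subsection{Separable reduction}

We first need a supply of $L$-embedded subspaces. The following notion is an approximate version of the central subspaces of \cite{BR}.

\begin{definition}
A closed subspace $C$ of a Banach space $B$ is \emph{almost central} if for every $b\in B$, every finite set $F\subset C$ and every $\eps>0$ there is $c\in C$ with $\|c-v\|\leq\|b-v\|+\eps$ for all $v\in F$.
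\end{definition}

The range of a norm one projection is almost central. So the next statement extends the known fact that such ranges inherit the property of being $L$-embedded \cite[Section IV.1]{HWW}.

\begin{proposition}\label{prop:central}
Let $B$ be $L$-embedded and let $C\subset B$ be almost central. Then $P(C^{\perp\perp})=C$. In particular, $C$ is $L$-embedded.
\end{proposition}
\begin{proof}
Let $u\in C^{\perp\perp}$, and put $b:=Pu$ and $r:=\|u-b\|$. The balls of $C^{\perp\perp}$ with centre $v\in C$ and radius $\|b-v\|+\eps$, $\eps>0$, are weakly$^*$ compact and have the finite intersection property. Hence there is $u'\in C^{\perp\perp}$ with
\begin{equation}\label{eq:uprime}
\|u'-v\|\leq\|b-v\|\qquad\forall v\in C.
\end{equation}
Put $b':=Pu'$. By \eqref{eq:split}, we can rewrite \eqref{eq:uprime} as
\[
\|u'-b'\|+\|b'-v\|\leq\|b-v\|\qquad\forall v\in C.
\]
Lemma \ref{le:gold}, applied to the inclusion of $C$ in $B$, gives a net $(v_\alpha)\subset C$ converging weakly$^*$ to $u$ with $\limsup_\alpha\|b-v_\alpha\|\leq r$. By lower semicontinuity of the norm,
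\[
\|u'-b'\|+\|b'-u\|\leq r.
\]
But $\|b'-u\|=r+\|b-b'\|$, again by \eqref{eq:split}. It follows that $u'=b'=b$. Thus $b\in B\cap C^{\perp\perp}=C$.
\end{proof}

Almost central subspaces are produced by closing off. For a finite set $F\subset B$, the set of vectors $(\|b-v\|)_{v\in F}$, $b\in B$, is a subset of $\R^F$ and hence separable. Fix a countable set ${\sf R}(F)\subset B$ whose elements give a dense subset of it. We say that a $\Q$-linear subspace $D\subset B$ is \emph{saturated} if ${\sf R}(F)\subset D$ for every finite $F\subset D$. Then:
\begin{itemize}
\item[-] every countable subset of $B$ is contained in a countable saturated subspace;
\item[-] an increasing union of saturated subspaces is saturated;
\item[-] the closure of a saturated subspace $D$ is almost central.
\end{itemize}
For the last claim, approximate a finite subset of $\overline D$ by a finite set $F\subset D$ and choose $c$ in ${\sf R}(F)$.

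\begin{definition}
A \emph{separable exhaustion} of $B$ is an increasing family $(B_\iota)_{\iota\in I}$ of closed separable subspaces, indexed by a directed set, such that:
\begin{itemize}
\item[a)] $\bigcup_{\iota\in I}B_\iota=B$;
\item[b)] every increasing sequence $(\iota_n)\subset I$ has an upper bound $\iota$ with $B_\iota=\overline{\bigcup_nB_{\iota_n}}$.
\end{itemize}
\end{definition}

Note that every countable subset of $B$ is contained in a member of the exhaustion.

\begin{theorem}\label{thm:sep}
A Banach space is $L$-embedded if and only if it has a separable exhaustion by $L$-embedded subspaces.
\end{theorem}
\begin{proof}
If $B$ is $L$-embedded, take the closures of the countable saturated subspaces and use Proposition \ref{prop:central}.

Conversely, let $(B_\iota)_{\iota\in I}$ be such an exhaustion and let $u_1,u_2\in B''$. Choose $\iota_1$ with $\dist(u_i,B_{\iota_1})=\dist(u_i,B)$ for each $i$. We now construct recursively indices $\iota_1\leq\iota_2\leq\cdots$. Each time an index $\iota_n$ is chosen, we fix a dense sequence in $B_{\iota_n}$ starting with $0$. We let $F_n$ consist of the first $n$ terms of the first $n$ such sequences.

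Given $\iota_n$, choose a finite subset $G_n\supset G_{n-1}$ of the unit ball of $B'$, where $G_0:=\varnothing$, such that
\[
\max_{g\in G_n}\langle u_i-v,g\rangle\geq\|u_i-v\|-\tfrac1n\qquad\text{for all }i\text{ and all }v\in F_n.
\]
Lemma \ref{le:plr}, over a one-point space, gives $b_1^n,b_2^n\in B$ with
\[
\|b_i^n-v\|\leq\|u_i-v\|+\tfrac1n,\qquad|\langle b_i^n-u_i,g\rangle|\leq\tfrac1n\qquad\text{for all }i,\ v\in F_n,\ g\in G_n.
\]
Choose $\iota_{n+1}\geq\iota_n$ with $b_1^n,b_2^n\in B_{\iota_{n+1}}$.

The space $C:=\overline{\bigcup_nB_{\iota_n}}$ belongs to the exhaustion, so it is $L$-embedded. The sequences $(b_i^n)_n$ are bounded, since $0\in F_n$. Let $w_i\in C^{\perp\perp}$ be their weak$^*$ limits along a fixed free ultrafilter. For $v\in\bigcup_nF_n$, lower semicontinuity gives $\|w_i-v\|\leq\|u_i-v\|$. Equality holds because $w_i$ and $u_i$ agree on $\bigcup_nG_n$. By density, $\|w_i-v\|=\|u_i-v\|$ for all $v\in C$.

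By the choice of $\iota_1$, it follows that $\rho_C(w_i)=\rho_B(u_i)$. Since $w_3=w_1+w_2$ and $\rho_C$ is subadditive, we conclude by Proposition \ref{prop:crit}.
\end{proof}

\begin{remark}{\rm
By \cite{SY}, every separable subspace of a Banach space $B$ lies in a closed separable subspace $C$ for which there is a linear contraction $T\colon B\to C^{\perp\perp}$ fixing $C$ pointwise. Let $B$ be $L$-embedded. Then $u':=Tb$ satisfies \eqref{eq:uprime}, so the proof of Proposition \ref{prop:central} gives $P(C^{\perp\perp})=C$. Hence $PT$ is a contractive projection onto $C$. In other words, every separable subspace of an $L$-embedded space is contained in a separable $1$-complemented one.
\fr}\end{remark}

\subsection{The pullback}\label{se:pb}

In this subsection:
\begin{itemize}
\item[-] $(\X,\Sigma_\X,\mu_\X)$ and $(\Y,\Sigma_\Y,\mu_\Y)$ are probability spaces;
\item[-] $\varphi\colon\Y\to\X$ is measurable and $\varphi_*\mu_\Y=\mu_\X$;
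\item[-] $\M$ is an arbitrary $L^1(\mu_\X)$-normed module.
\end{itemize}
The \emph{pullback} $\varphi^*\M$ is an $L^1(\mu_\Y)$-normed module together with a linear map $\varphi^*\colon\M\to\varphi^*\M$ whose image generates it and which satisfies $|\varphi^*v|=|v|\circ\varphi$. It exists and is unique up to isomorphism \cite{Gigli14}. The map $\varphi^*$ is an isometric embedding.

When $\M$ is generated by a countable $\Q$-subspace $D$, the pullback is generated by $\varphi^*D$. Using the representatives $|v|\circ\varphi$, its fibre at $y$ is $\M_{\varphi(y)}$, as in \cite[Section 3.2]{GLP}. So for countably generated modules the next result follows from Theorem \ref{thm:fibre}, and the proof consists in reducing to this case.

\begin{theorem}\label{thm:pb}
Under the assumptions of Section \ref{se:pb}, the module $\varphi^*\M$ is $L$-embedded if and only if $\M$ is.
\end{theorem}
\begin{proof}
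Let $\M$ be $L$-embedded. Fix a $\Sigma_\X$-measurable representative of $|v|$ for every $v\in\M$. Let $I$ be the set of triples $\iota=(D,\mathcal A,\mathcal B)$, ordered by inclusion, such that:
\begin{itemize}
\item[-] $D\subset\M$ is a countable saturated $\Q$-subspace;
\item[-] $\mathcal A\subset\Sigma_\X$ and $\mathcal B\subset\Sigma_\Y$ are countable algebras of sets;
\item[-] $\1_Av\in D$, $\{|v|>t\}\in\mathcal A$ and $\varphi^{-1}(A)\in\mathcal B$ for all $v\in D$, $A\in\mathcal A$ and $t\in\Q$.
\end{itemize}
By closing off, every triple of countable sets is contained in an element of $I$. Also, $I$ is stable under unions of increasing sequences. It follows that the spaces
\[
\mathscr N_\iota:=\overline{\rm span}\,\{\1_E\,\varphi^*v\;:\;E\in\mathcal B,\ v\in D\}
\]
form a separable exhaustion of $\varphi^*\M$. By Theorem \ref{thm:sep}, it is enough to show that each of them is $L$-embedded.

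Fix $\iota$. Sets in $\sigma(\mathcal A)$ can be approximated in measure by sets in $\mathcal A$. Hence $\overline D$ is a normed module over $(\X,\sigma(\mathcal A),\mu_\X)$, generated by $D$. In the same way, $\mathscr N_\iota$ is a normed module over $(\Y,\sigma(\mathcal B),\mu_\Y)$, generated by $\varphi^*D$. Its fibre at $y$ is the fibre of $\overline D$ at $\varphi(y)$.

By Proposition \ref{prop:central}, the space $\overline D$ is $L$-embedded. By Theorem \ref{thm:fibre}, its fibres are $L$-embedded outside a null set in $\sigma(\mathcal A)$. The preimage of this set under $\varphi$ is a null set in $\sigma(\mathcal B)$. Thus almost all fibres of $\mathscr N_\iota$ are $L$-embedded, and so is $\mathscr N_\iota$, again by Theorem \ref{thm:fibre}.

For the converse we use conditional expectation. For a finite measurable partition $(E_j)$ of $\Y$ and $v_j\in\M$, put
\[
{\rm Pr}\Big(\sum_j\1_{E_j}\varphi^*v_j\Big):=\sum_jh_jv_j,\qquad\text{where }h_j:=\frac{\d\varphi_*(\mu_\Y|_{E_j})}{\d\mu_\X}\in L^\infty(\mu_\X).
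\]
The right-hand side does not change when the partition is refined, and
\[
\Big\|\sum_jh_jv_j\Big\|\leq\sum_j\int h_j|v_j|\,\d\mu_\X=\sum_j\int_{E_j}|v_j|\circ\varphi\,\d\mu_\Y=\Big\|\sum_j\1_{E_j}\varphi^*v_j\Big\|.
\]
So ${\rm Pr}$ is well defined and extends to a linear contraction $\varphi^*\M\to\M$ which is a left inverse of $\varphi^*$. Hence $\M$ is isometric to a $1$-complemented subspace of $\varphi^*\M$, and Proposition \ref{prop:central} applies.
\end{proof}

\subsection{Lebesgue--Bochner spaces}

We can now answer the question raised in the Introduction.

\begin{theorem}\label{thm:bochner}
Let $B$ be a Banach space and $(\X,\Sigma,\mu)$ a measure space with $L^1(\mu)\neq\{0\}$. Then $L^1(\mu;B)$ is $L$-embedded if and only if $B$ is.
\end{theorem}
\begin{proof}
If $\mu$ is a probability, then $L^1(\mu;B)$ is the pullback of $B$ under the map from $\X$ to a point, and Theorem \ref{thm:pb} applies. The case of a finite measure follows by scaling.

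In general, choose a maximal family $(A_\gamma)$ of sets of finite positive measure with pairwise negligible intersections. An integrable function vanishes outside a $\sigma$-finite set. By maximality, such a set is covered up to a null set by countably many $A_\gamma$. Thus $L^1(\mu;B)$ is the $\ell^1$-sum of the spaces $L^1(\mu|_{A_\gamma};B)$. We conclude because an $\ell^1$-sum of Banach spaces is $L$-embedded if and only if all its summands are \cite[Section IV.1]{HWW}.
\end{proof}

In Proposition \ref{prop:real} the functionals $g_j$ were chosen depending on $\Phi_1$ and $\Phi_2$. The following example shows that constant functionals would not suffice.

\begin{example}\label{ex:naive}{\rm
Let $\X:=\{0,1\}^\N$ with its Haar measure $\mu$, and let $B:=L^1(\mu)$, so that $L^1(\mu;B)=L^1(\mu\otimes\mu)$. Put
\[
f_n(x,t):=\begin{cases}2^n&\text{if }t_j=x_{n+j}\text{ for }j=1,\ldots,n,\\0&\text{otherwise,}\end{cases}
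\]
and let $\Phi$ be a weak$^*$ cluster point of $(f_n)$ in the bidual. Since $\|f_n(x,\cdot)\|_B=1$ for every $x$, the element $\Phi$ is normal over $\X$. The support of $f_n$ has measure $2^{-n}$. Hence $\Phi$ is a purely finitely additive measure on $\X\times\X$, that is, $P\Phi=0$.

On the other hand, for every cylinder $A$ and all large $n$ we have $\int_Af_n(x,\cdot)\,\d\mu(x)=\mu(A){\bf 1}$. By normality, $\langle\Phi,\1_A\xi\rangle=\mu(A)\langle\xi,{\bf 1}\rangle$ for all $A\in\Sigma$ and $\xi\in B'$. So $\Phi$ induces the same $B''$-valued measure as the constant section ${\bf 1}$, while $P\Phi=0$ and $P{\bf 1}={\bf 1}$.
\fr}\end{example}

\appendix

\section{\texorpdfstring{$L^p(\mu;B)$}{Lp(mu;B)} in its bidual}

For $1<p<\infty$ the space $L^p(\mu;B)$ is in general not $L$-embedded. However, the projection found above acts locally, and this allows us to change the exponent.

\begin{theorem}
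Let $B$ be $L$-embedded, $\mu$ a probability measure and $1<p<\infty$. Then there is a contractive projection of $L^p(\mu;B)''$ onto $L^p(\mu;B)$.
\end{theorem}
\begin{proof}
Put $\M:=L^1(\mu;B)$ and let $P\colon\M''\to\M$ be the projection given by Theorem \ref{thm:bochner}. By Remark \ref{re:complex}, $P$ commutes with multiplication by $\1_A-\1_{\X\setminus A}$, and hence with multiplication by $\1_A$. Thus $\|\1_AP\Phi\|\leq\|\1_A\Phi\|$ for all $A\in\Sigma$. This gives
\begin{equation}\label{eq:local}
|P\Phi|\leq|\Phi|\qquad\forall\Phi\in\Mn.
\end{equation}
Let $J\colon L^p(\mu;B)\to\M$ be the inclusion and $q$ the conjugate exponent. Fix $\Psi\in L^p(\mu;B)''$ and put $\Phi:=J''\Psi$. Let $h=\sum_jc_j\1_{A_j}$, with $(A_j)$ a finite partition and $c_j\geq0$, and let $g_j$ be in the unit ball of $\M'$. By H\"older's inequality, the functional $\sum_jc_j\1_{A_j}g_j$ has norm at most $\|h\|_{L^q}$ on $L^p(\mu;B)$. Taking the supremum over the $g_j$, we get
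\[
\sum_jc_j\|\1_{A_j}\Phi\|\leq\|\Psi\|\,\|h\|_{L^q}.
\]
With $h=\1_A$ this shows that $\Phi$ is normal. With general $h$ it then shows that $\||\Phi|\|_{L^p}\leq\|\Psi\|$. By \eqref{eq:local}, the operator $PJ''$ is a contraction from $L^p(\mu;B)''$ to $L^p(\mu;B)$. It is the identity on $L^p(\mu;B)$.
\end{proof}

\section{\texorpdfstring{$L^1(\mu;B)$}{L1(mu;B)} in the space of vector measures}\label{app:meas}

Let $(\X,\Sigma,\mu)$ be a probability space. We denote by ${\rm cabv}(\mu;B)$ the space of countably additive measures $\nu\colon\Sigma\to B$ of bounded variation with $\nu\ll\mu$, normed by the total variation. It contains $L^1(\mu;B)$ isometrically, via $f\mapsto f\mu$. This subspace is not complemented if $B$ contains $c_0$ and $\mu$ is not purely atomic \cite{DE}. Positive results for particular classes of spaces are in \cite{Emm}.

\begin{theorem}
If $B$ is $L$-embedded, then there is a linear projection $Q$ of ${\rm cabv}(\mu;B)$ onto $L^1(\mu;B)$ with $\|\nu\|=\|Q\nu\|+\|\nu-Q\nu\|$ for every $\nu$.
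\end{theorem}
\begin{proof}
We use the standard embedding of ${\rm cabv}(\mu;B)$ in $L^1(\mu;B)''$, which is available for any $B$. For a finite measurable partition $\pi$ of $\X$ put
\[
\nu_\pi:=\sum_{A\in\pi,\ \mu(A)>0}\frac{\nu(A)}{\mu(A)}\1_A\in L^1(\mu;B).
\]
Fix an ultrafilter on the set of partitions that contains, for each $\pi$, the set of all refinements of $\pi$. Let $J\nu$ be the weak$^*$ limit of $(\nu_\pi)$ along it. The map $J$ is linear and $\|J\nu\|\leq\|\nu\|$. For a partition $(A_j)$ and $\xi_j$ in the unit ball of $B'$ we have
\[
\Big\langle J\nu,\sum_j\1_{A_j}\xi_j\Big\rangle=\sum_j\langle\xi_j,\nu(A_j)\rangle,
\]
so $J$ is an isometry. If $\nu=f\mu$, then $\nu_\pi\to f$ in norm and $J\nu=f$.

Let $P$ be the projection given by Theorem \ref{thm:bochner} and put $Q\nu:=(PJ\nu)\mu$. Then $Q$ is a projection onto $L^1(\mu;B)$, and
\[
\|\nu\|=\|J\nu\|=\|PJ\nu\|+\|J\nu-PJ\nu\|=\|Q\nu\|+\|\nu-Q\nu\|.\qedhere
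\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGM}
{\sc U.~Bader, T.~Gelander, and N.~Monod}, {\em A fixed point theorem for $L^1$}, Invent. Math., 189 (2012), pp.~143--148.

\bibitem{BR}
{\sc P.~Bandyopadhyay and T.~S.~S.~R.~K. Rao}, {\em Central subspaces of Banach spaces}, J. Approx. Theory, 103 (2000), pp.~206--222.

\bibitem{CV}
{\sc C.~Castaing and M.~Valadier}, {\em Convex Analysis and Measurable Multifunctions}, Lecture Notes in Math. 580, Springer, 1977.

\bibitem{DMLP}
{\sc S.~Di~Marino, D.~Lu\v{c}i\'{c}, and E.~Pasqualetto}, {\em Representation theorems for normed modules}, arXiv:2109.03509, 2021.

\bibitem{DE}
{\sc L.~Drewnowski and G.~Emmanuele}, {\em The problem of complementability for some spaces of vector measures of bounded variation with values in Banach spaces containing copies of $c_0$}, Studia Math., 104 (1993), pp.~111--123.

\bibitem{Emm}
{\sc G.~Emmanuele}, {\em Remarks on the complementability of spaces of Bochner integrable functions in spaces of vector measures}, Comment. Math. Univ. Carolin., 37 (1996), pp.~217--228.

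\bibitem{Gigli14}
{\sc N.~Gigli}, {\em Nonsmooth differential geometry -- an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc., 251 (2018).

\bibitem{GLP}
{\sc N.~Gigli, D.~Lu\v{c}i\'{c}, and E.~Pasqualetto}, {\em Duals and pullbacks of normed modules}, arXiv preprint, 2022.

\bibitem{HWW}
{\sc P.~Harmand, D.~Werner, and W.~Werner}, {\em $M$-ideals in Banach Spaces and Banach Algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{HLR}
{\sc R.~Haydon, M.~Levy, and Y.~Raynaud}, {\em Randomly Normed Spaces}, Travaux en Cours 41, Hermann, 1991.

\bibitem{KP}
{\sc S.~Karak and T.~Paul}, {\em Unique Hahn--Banach extensions in Bochner $L^p$ spaces}, arXiv:2611.03203, 2026.

\bibitem{Levin}
{\sc V.~L. Levin}, {\em The Lebesgue decomposition for functionals on the vector-function space $L^\infty_X$}, Funct. Anal. Appl., 8 (1974), pp.~314--317.

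\bibitem{LR}
{\sc J.~Lindenstrauss and H.~P. Rosenthal}, {\em The $\mathcal L_p$ spaces}, Israel J. Math., 7 (1969), pp.~325--349.

\bibitem{LPV}
{\sc M.~Lu\v{c}i\'{c}, E.~Pasqualetto, and I.~Vojnovi\'{c}}, {\em On the reflexivity properties of Banach bundles and Banach modules}, arXiv:2205.11608, 2022.

\bibitem{Maurey}
{\sc B.~Maurey}, {\em Types and $\ell_1$-subspaces}, Longhorn Notes, Texas Functional Analysis Seminar 1982--1983, pp.~123--137.

\bibitem{Pf93}
{\sc H.~Pfitzner}, {\em $L$-summands in their biduals have Pe{\l}czy\'nski's property $(V^*)$}, Studia Math., 104 (1993), pp.~91--98.

\bibitem{Pf07}
{\sc H.~Pfitzner}, {\em Separable $L$-embedded Banach spaces are unique preduals}, Bull. Lond. Math. Soc., 39 (2007), pp.~1039--1044.

\bibitem{Ran}
{\sc N.~Randrianantoanina}, {\em Complemented copies of $\ell^1$ and Pe{\l}czy\'nski's property $(V^*)$ in Bochner function spaces}, arXiv:math/9410204, 1994.

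\bibitem{Rao}
{\sc T.~S.~S.~R.~K. Rao}, {\em $L^1(\mu,X)$ as a constrained subspace of its bidual}, Proc. Indian Acad. Sci. Math. Sci., 109 (1999), pp.~309--315.

\bibitem{SY}
{\sc B.~Sims and D.~Yost}, {\em Linear Hahn--Banach extension operators}, Proc. Edinburgh Math. Soc., 32 (1989), pp.~53--57.

\bibitem{Tal}
{\sc M.~Talagrand}, {\em Weak Cauchy sequences in $L^1(E)$}, Amer. J. Math., 106 (1984), pp.~703--724.

\end{thebibliography}
\end{document}
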